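\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\mv}[2]{[#1\!\leftarrow\!#2]}

\title{\bf Universality in Coupled Cluster Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We determine which solution sets the coupled cluster (CC) equations can have. For CCSD and for each higher truncation level, every square system of real polynomial equations is isomorphic to the CC equations of a real symmetric two-body Hamiltonian. The Hamiltonian can have a spectral gap and a ground state arbitrarily close to the Hartree--Fock reference. Up to scaling and shifting, it can be the Coulomb Hamiltonian of any given molecule with enough electrons, in a suitable basis. In particular, the CC equations may have no complex root at all. Solving CCSD is NP-hard, and its real solvability is complete for the existential theory of the reals. This holds already for three electrons, where the untruncated eigenvalue problem is easy.
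\end{abstract}

\section{Introduction}

The ground state of a molecule with $d$ electrons in $n$ spin-orbitals solves an eigenvalue problem $H\psi=\lambda\psi$ of size $\binom nd$. Coupled cluster theory trades this large linear problem for a smaller system of polynomial equations. One writes $\psi$ as an exponential, keeps excitations of level at most $k$ in the exponent, and imposes the eigenvalue equation up to that level. The cases $k=2,3$ are known as CCSD and CCSDT. These methods are said to have polynomial cost, such as $O(n^6)$ for CCSD. That figure is the cost of one step of an iterative solver; see \cite{MLF} for current solvers. It presumes that a root exists and that it can be found.

The existence question goes back to \v{Z}ivkovi\'c and Monkhorst \cite{ZM}. Computations have shown that a real branch of roots can disappear under strong correlation \cite{PZPC}, and that many other roots are present \cite{KJ}. The rigorous theory has two parts. One is local. Starting with Schneider \cite{Sch}, it produces a root near an eigenstate, under hypotheses of stability and small truncation error \cite{BFKLN,CL,HMW,RS}. The other is algebraic. After the root bounds in \cite{FO}, Faulstich, Sturmfels and Sverrisd\'ottir \cite{FSS} introduced truncation varieties and the CC degree, which counts the roots for a generic matrix $H$. This was developed further in \cite{BSS,FGNP,FS,Sve}.

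Hamiltonians from chemistry are not generic. For lithium and lithium hydride, the computations in \cite[Section 6]{FSS} produced thousands of singular roots and very few nonsingular ones. This led the authors to ask what happens on special loci of symmetric matrices.

We show that the CC equations obey no constraint beyond having as many equations as unknowns. This remains true for two-body Hamiltonians that meet the usual conditions for trusting the method: the ground state is simple and gapped, the reference is the unique Hartree--Fock minimizer, and the two are as close as we wish. The result is a universality theorem in the tradition of \cite{Dat,Mne,Vak}. It implies that truncation can turn an easy eigenvalue problem into an intractable one. Hardness was known for Hartree--Fock theory and for the exact problem with many electrons \cite{OIWF,SV}. We know of no earlier hardness result for the CC equations, and of no earlier Hermitian two-body Hamiltonian without CCSD roots.

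The paper is organized as follows. Section \ref{sec2} sets up the equations. Example \ref{ex:empty} is a Hamiltonian for three electrons whose CCSD equations have no complex root; it can be checked by hand. Theorem \ref{thm:dich} treats arbitrary symmetric matrices. There, every truncation is either linear or universal.

Sections \ref{sec3} and \ref{sec4} are devoted to our main result, Theorem \ref{thm:main}, on two-body Hamiltonians. The construction uses a clock and a penalty term. These devices come from the work of Feynman and Kitaev on quantum computation \cite{Fey,KKR}. Here they must control all complex roots of a nonlinear system, including those far too large for any penalty to act on. Two gradings on the determinants make this possible.

In Section \ref{sec5} we realize every two-body Hamiltonian by the Coulomb integrals of a prescribed molecule. Section \ref{sec6} is about small roots. Theorem \ref{thm:all} gives an open set of Hamiltonians for which all levels $2\le k<d$ fail at once. Theorem \ref{thm:exist} and Corollary \ref{cor:sharp} identify the scale at which failure begins. Section \ref{sec7} draws the consequences for computation.

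\section{The CC Scheme}\label{sec2}

Throughout, constants in $O(\cdot)$ depend only on $d$. Let $\mathcal H=\wedge_d\CC^n$. The basis vectors of $\CC^n$ are \emph{orbitals}, of which $d$ are \emph{occupied} and the others are \emph{virtual}. The standard basis vectors of $\mathcal H$, with any choice of signs, are \emph{determinants}. The \emph{reference} is the determinant formed by the occupied orbitals. Any determinant arises from it by replacing $\ell$ occupied orbitals (its \emph{holes}) with $\ell$ virtual orbitals (its \emph{particles}). The number $\ell$ is its \emph{level}.

The excitation operators commute. They make $\mathcal H$ a commutative algebra, graded by level, whose unit $1$ is the reference. The product of two determinants is zero if they share a hole or a particle. Otherwise it is, up to sign, the determinant with the holes and particles of both. A determinant has at most $4^d$ factorizations into two factors, so Cauchy--Schwarz gives
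\begin{equation}\label{eq:norm}
\|yy'\|\,\le\,2^d\,\|y\|\,\|y'\|\qquad\text{for } y,y'\in\mathcal H.
\end{equation}

Fix a nonempty set of levels $\sigma\subseteq[d]=\{1,\dots,d\}$, and let $P$ be the projection onto these levels. The states of CC theory are $\psi=\exp(x)$, where $x=Px$ is the vector of \emph{cluster amplitudes}. We write $\psi_\mu$ for the coordinate at a determinant $\mu$. The \emph{CC equations} are
\begin{equation}\label{eq:CC}
(H\psi)_\mu\,=\,\lambda\,\psi_\mu\qquad\text{for all $\mu$ with level in }\sigma\cup\{0\}.
\end{equation}
They define an affine scheme ${\rm CC}_\sigma(H)$ in the unknowns $(\lambda,x)$. Its points are the \emph{roots}, and $\lambda$ is the \emph{energy} of a root. For $\sigma=[k]$ the traditional equations, written with $e^{-T}He^T$, define the same scheme; see \cite[Theorem 5.11]{FSS}.

The map $x\mapsto P\exp(x)$ is a polynomial automorphism, by induction on the level. We may therefore take the coordinates of $P\psi$ as unknowns, and write $\psi=1+P\psi+F(P\psi)$. The polynomial map $F$ has three properties.
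\begin{itemize}
\item[(F1)] The coordinate of $F$ at $\mu$ is a linear combination, with coefficients $O(1)$, of products $\psi_{\mu_1}\cdots\psi_{\mu_r}$, where $r\ge2$ and $\mu_1\cdots\mu_r=\pm\mu$.
\item[(F2)] If $\sigma=[k]$ and $\mu=\mu_1\mu_2$ has level $k+1$, then $\psi_{\mu_1}\psi_{\mu_2}$ has coefficient $1$ in (F1).
\item[(F3)] We have $F(0)=0$, and $\|DF(u)\|=O(\|u\|)$ for $\|u\|\le1$.
\end{itemize}
Indeed, $F$ has no constant or linear part, and it is built from products and projections onto levels by a formula that does not involve $n$. With (\ref{eq:norm}), this gives (F1) and (F3). Property (F2) is read off from $(\log\psi)_\mu=0$.

For orbitals $p,q$ let $\mv pq=c_p^\dagger c_q$ be the operator that moves an electron from $q$ to $p$, and set $\nu(p)=\mv pp$. A \emph{two-body Hamiltonian} is a Hermitian polynomial of degree at most two in these operators. Ours will be real symmetric.

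We shall divide the orbitals into $d$ \emph{sites}, numbered $0,\dots,d-1$, where site $t$ contains exactly one occupied orbital $o_t$. Let $\nu_t$ count the electrons on site $t$. The \emph{charge} of a determinant is the vector with entries $\chi_t=\nu_t-1$. Charges add under multiplication. The determinants of a given charge form a \emph{sector}. Those of charge zero are \emph{neutral}, and the others are \emph{charged}. For a virtual orbital $p$ on site $t$, we also write $p$ for the determinant $\mv p{o_t}\,1$. The neutral determinants are then the monomials with at most one letter from each site. For $p,q$ on one site, $\mv pq$ acts on these monomials without signs.

\begin{example}[$d=3$, $n=11$, $\sigma=\{1,2\}$]\label{ex:empty}
Take the sites $\{o_0,b\}$, $\{o_1,a_1,\dots,a_6\}$ and $\{o_2,z\}$. Let $H=V+V^T$, where
\begin{align*}
V\,=\;&\mv b{o_0}\,\nu(o_1)+\mv{a_1}{o_1}\mv{o_0}b+\mv{a_2}{a_1}\mv z{o_2}\\
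&+\mv{a_3}{a_2}\mv{o_0}b+\mv{a_4}{a_3}+\mv{a_5}{a_4}+\mv{a_6}{a_5}.
\end{align*}
We claim that the CCSD equations have no complex root. Let $A_r$ be the adjacency matrix of the path with $r$ vertices. The span of $1,b,a_1,a_2z$ is invariant, and $H$ acts on it by $A_4$. Hence any root has $\lambda^4-3\lambda^2+1=0$, and these four coordinates form the eigenvector $v=(1,\lambda,\lambda^2-1,\lambda^3-2\lambda)$. On the span of $z,bz,a_1z$ the matrix is $A_3$, with eigenvalues $0,\pm\sqrt2$. Thus $\psi_z=\psi_{bz}=0$.

Consider a factorization of $a_2bz$ that has a charged factor. Then some factor has site $1$ empty, or it has site $0$ empty and site $2$ full. Such a factor is annihilated by $H$, so its coordinate is zero. By (F1) and (F2),
\[
\psi_{a_2bz}\,=\,\psi_{a_2z}\,\psi_b\,=\,\lambda^2(\lambda^2-2)\,\ne\,0.
\]
The coordinates at $a_3z,\dots,a_6z$ form a vector $y$ with $(A_4-\lambda)y=-(\psi_{a_2bz},0,0,0)^T$. Multiplying on the left by $v$ gives $\psi_{a_2bz}=0$, a contradiction.
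\end{example}

Let $\KK$ be a subfield of $\RR$. A \emph{square scheme} over $\KK$ is defined by $r$ polynomials in $r$ unknowns, for some $r$. It may be empty, nonreduced or of positive dimension. The CC scheme of a matrix over $\KK$ is square. We say that a system $u_l=f_l(u_1,\dots,u_m)$, $l\in[m]$, is in \emph{normal form} if $f_1=1$ and every other $f_l$ is a linear form or a product $u_iu_j$. In these three cases we set $e_l=0,1,2$.

\begin{lemma}\label{lem:normal}
Every square scheme is isomorphic to one in normal form. For a quadratic system over $\QQ$, the normal form is computed in polynomial time.
\end{lemma}

\begin{proof}
Let the equations be $h_1(w)=\dots=h_r(w)=0$. Introduce $u_1=1$. Build each monomial that occurs by successive multiplications, with a new unknown and a new equation for each product. Now $h_i$ is a linear form, and we write its equation as $w_i=w_i+h_i$.
\end{proof}

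By \cite[Theorem 3.10]{FSS}, the truncation variety of $\sigma$ is linear exactly when $\sigma$ is \emph{closed under addition} within $[d]$. For arbitrary symmetric matrices, this is the only dividing line.

\begin{theorem}\label{thm:dich}
If $\sigma$ is closed under addition, then ${\rm CC}_\sigma(H)$ has a real point for every real symmetric $H$. Otherwise, every square scheme over $\KK$ is isomorphic to ${\rm CC}_\sigma(H)$ for some $n$ and some symmetric matrix $H$ over $\KK$.
\end{theorem}

\begin{proof}
In the first case $F=0$, so (\ref{eq:CC}) is a symmetric eigenvalue problem, as in \cite[Corollary 5.3]{FSS}. Some real eigenvector has a nonzero reference coordinate.

In the second case choose $i,j\in\sigma$ with $i+j\in[d]\setminus\sigma$, and take a system in normal form. Choose determinants $A_0,\dots,A_m,A'$ of level $i$ with common holes, and $B_0,\dots,B_m$ of level $j$ with common holes. The two sets of holes, and all the sets of particles, are taken to be disjoint. Denote the coordinates by $p_l,p',q_l$. We let the rows of $H$ at all other determinants with level in $\sigma$ be zero. If $\lambda$ is invertible, then the coordinates at those determinants vanish. In that case $\psi=(1+p'A'+\sum p_lA_l)(1+\sum q_lB_l)$, so the coordinate at $A_lB_{l'}$ is $p_lq_{l'}$. We can thus choose a symmetric $H$ whose remaining equations are
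\begin{gather*}
\lambda=\tfrac35p_0+\tfrac45q_0,\qquad\lambda p_0=\tfrac35,\qquad\lambda q_0=\tfrac45,\\
\lambda p'=p'+p_0q_0,\qquad\lambda p_l=\tfrac35\beta_l(p,q),\qquad\lambda q_l=\tfrac45\beta_l(p,q)\qquad(l\in[m]),
\end{gather*}
with arbitrary bilinear forms $\beta_l$. The first line gives $\lambda^2=1$, and the next equation gives $\lambda=-1$ and determines $p'$. The others say that $p_l=p_0u_l$ and $q_l=q_0u_l$, where $u_l=\beta_l(p,q)$. We choose $\beta_l$ so that this reads $u_l=f_l(u)$.
\end{proof}

\section{Two-Body Hamiltonians}\label{sec3}

The matrices in Theorem \ref{thm:dich} need not be two-body operators. Our main result removes this defect for CCSD, CCSDT and all higher levels.

\begin{theorem}\label{thm:main}
Let $2\le k<d$ and $\varepsilon>0$, and let $X$ be a square scheme over $\KK\subseteq\RR$. For some $n$ there is a symmetric two-body Hamiltonian $H$ over $\KK$ with the following properties.
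\begin{itemize}
\item[(a)] The scheme ${\rm CC}_{[k]}(H)$ is isomorphic to $X$ over $\KK$.
\item[(b)] The lowest eigenvalue $\lambda_0$ of $H$ is simple and negative. All others are at least $1/2$.
\item[(c)] The ground state is $1+y$, where $\|y\|\le\varepsilon$ and all levels of $y$ lie in $[k]$.
\item[(d)] The reference is the Hartree--Fock state: up to a phase, it is the unique minimizer of $\langle\psi,H\psi\rangle$ among the decomposable unit vectors of $\wedge_d\CC^n$.
\end{itemize}
For fixed $d,k,\varepsilon$ and a quadratic system over $\QQ$, one can compute $H$ in polynomial time.
\end{theorem}

The condition $k<d$ is needed because nothing is truncated when $k=d$. By (c), the linear truncation at level $k$, known as configuration interaction, finds the ground state exactly. In this section we construct $H$ and prove (b), (c) and (d).

We begin with some small matrices that do not depend on $X$. Set $\eta=1/8$ and $L=k+d$. Let $J$ be the symmetric tridiagonal matrix with rows $0,\dots,L$, with diagonal $1,1,2,\dots,k,k,\dots,k$, and with off-diagonal entries $-\eta$. Note that $J\ge3/4$. Let $J'$ and $J''$ be its principal submatrices on the rows $0,\dots,k$ and $1,\dots,k$. For parameters $g,\delta$, let $R$ be the symmetric tridiagonal matrix of size $k+3$ whose diagonal is $0,\delta$ followed by that of $J'$, and whose off-diagonal is $-g,-\eta,\dots,-\eta$.

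For $g\ne0$ the eigenvalues of $R$ are simple, and each eigenvector has nonzero first and last entries. We write the eigenvector for $\lambda$ as
\begin{equation}\label{eq:eig}
(\,1,\,-\lambda/g,\,q_0,\,\dots,\,p_0\,).
\end{equation}

\begin{lemma}\label{lem:R}
For every sufficiently small rational $g>0$ there is a rational $\delta\in[1,4]$ such that the following holds. The matrix $R$ has a rational eigenvalue $\lambda_0<0$, and its other eigenvalues are at least $3/4$. At each eigenvalue $\lambda$ we have $q_0\ne0$, and $G=(J-\lambda)^{-1}$ exists. The numbers
\[
\omega_0(\lambda)=\omega_1(\lambda)=G_{0L}\,p_0\qquad\text{and}\qquad\omega_2(\lambda)=G_{kL}\,q_0
\]
lie between two positive constant multiples of $g$ when $\lambda=\lambda_0$. For $\lambda>0$ we have $\omega_1(\lambda)\neq 0$ and $1/\omega_1(\lambda)=O(g)$.
\end{lemma}

\begin{proof}
For rational $\tau\in[1/3,1/2]$ set $\lambda_0=-\tau g^2$, let $v$ be column $0$ of $(J'-\lambda_0)^{-1}$, and set $\delta=1/\tau+\lambda_0+\eta^2v_0\in[1,4]$. Then $(1,\tau g,\eta\tau g\,v)$ is an eigenvector of $R$ for $\lambda_0$. Deleting the first row and column of $R$ leaves a matrix $\ge3/4$, so interlacing bounds the other eigenvalues. The entries of $v$ and of $(J-\lambda_0)^{-1}$ are positive, by the Neumann series, and they have positive limits as $g\to0$. This gives the claim at $\lambda_0$.

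If $q_0=0$, then $\lambda$ is an eigenvalue of $J''$. So we want $R$ to share no eigenvalue with $J$ or $J''$. We have
\[
\det(R-\lambda)\,=\,(\lambda^2-\delta\lambda-g^2)\det(J'-\lambda)+\lambda\eta^2\det(J''-\lambda).
\]
The two determinants on the right have no common zero, so each $\lambda>0$ is an eigenvalue of $R$ for at most one $\delta$. As $\delta$ is a nonconstant rational function of $\tau$, all but finitely many $\tau$ will do.

Finally let $\lambda\ge3/4$. The three-term recurrence, run backwards in (\ref{eq:eig}), gives $\lambda/g=O(|p_0|)$. Also $1/G_{0L}=\eta^{-L}\det(J-\lambda)=O(1)$. Hence $1/\omega_1(\lambda)=O(g)$.
\end{proof}

Fix such $g$ and $\delta$, with $g<\min(\varepsilon,1)/2$. Given a system $u=f(u)$ in normal form, define $C^l_{ij}$ for $l\in[m]$ and $0\le i,j\le m$ by
\[
C^1_{00}=\frac1{\omega_0(\lambda_0)},\qquad
C^l_{0j}=\frac{f_{lj}}{\omega_1(\lambda_0)}\ \text{ if } f_l=\sum_{j=1}^mf_{lj}u_j,\qquad
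C^l_{ij}=\frac1{\omega_2(\lambda_0)}\ \text{ if } f_l=u_iu_j,\ i\le j.
\]
All other $C^l_{ij}$ are zero. Thus $C^l_{ij}\ne0$ implies that exactly $e_l$ of the two indices $i,j$ are nonzero.

The virtual orbitals are as follows. Site $0$ has $b_0,\dots,b_m$. Site $1$ is the clock. It has $a_*$, the orbitals $a_{0,s}$ for $s\in[k]$, and the orbitals $a_{l,s}$ for $l\in[m]$, $s\in[L]$. Each site $s=2,\dots,k$ has one virtual orbital $z_s$. The sites beyond $k$ have none. With $j$ running from $0$ to $m$, set
\begin{equation}\label{eq:V}
\begin{aligned}
V\,=\;&g\,\mv{a_*}{o_1}\mv{b_0}{o_0}\,+\,\eta\,\mv{o_1}{a_*}\,\nu(b_0)\\
&+\,\eta\sum_j\mv{a_{j,1}}{o_1}\mv{o_0}{b_j}\,+\,\eta\sum_j\sum_{s=2}^k\mv{a_{j,s}}{a_{j,s-1}}\mv{z_s}{o_s}\\
&+\,\eta\sum_{l=1}^m\sum_{t=0}^{d-1}\mv{a_{l,k+t+1}}{a_{l,k+t}}\,\nu_t\,+\,\sum_{l,i,j}C^l_{ij}\,\mv{a_{l,L}}{a_{i,k}}\mv{o_0}{b_j}.
\end{aligned}
\end{equation}
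We call the terms with the factor $\nu_t$ the \emph{test} of site $t$. They vanish when that site is empty. Let $\nu_{\ge s}$ count the electrons in all orbitals $a_{j,s'}$ with $s'\ge s$. The penalty is the diagonal operator
\[
\Pi\,=\,\sum_{t=0}^{d-1}(\nu_t-1)^2+\sum_{s=2}^k\bigl(\nu(z_s)-\nu_{\ge s}\bigr)^2+\nu_{\ge1}\sum_j\nu(b_j)+\nu(a_*)\bigl(1-\nu(b_0)\bigr).
\]
Let $N$ count the electrons in virtual orbitals. Our Hamiltonian is
\begin{equation}\label{eq:H}
H\,=\,H_0+\Lambda\Pi,\qquad\text{where}\qquad H_0\,=\,N+(\delta-2)\,\nu(a_*)-V-V^T.
\end{equation}
Here $\Lambda$ is any rational number $\ge c_0M^2$, where $M\ge\|H_0\|+1/g$, and $c_0$ is a large constant depending only on $d$. The operator $H$ is symmetric and two-body, and it preserves each sector.

The eigenvalues of $\Pi$ are nonnegative integers. We call a determinant \emph{good} if $\Pi$ annihilates it, and \emph{bad} otherwise. Write $z=z_2\cdots z_k$. The good determinants are $1$, $a_*b_0$, and the members of the \emph{chains}
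\[
b_j,\quad a_{j,1},\quad a_{j,2}z_2,\quad\dots,\quad a_{j,k}z,\quad a_{j,k+1}z,\quad\dots,\quad a_{j,L}z\qquad(0\le j\le m),
\]
where chain $0$ ends at $a_{0,k}z$. They all have level at most $k$. We read off two facts from (\ref{eq:V}).
\begin{itemize}
\item The span of $1$, $a_*b_0$ and chain $0$ is invariant, and $H$ acts on it by $R$.
\item On chain $l\ge1$ the matrix of $H$ is $J$. The only entries that leave this chain join $a_{l,L}z$ to the determinants $a_{i,k}b_jz$ of level $k+1$. These entries are $-C^l_{ij}$.
\end{itemize}

\begin{proposition}\label{prop:spec}
The Hamiltonian (\ref{eq:H}) has the properties (b), (c), (d) of Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
Let $w\perp1$ have good part $w'$ and bad part $w''$. Then
\[
\langle w,Hw\rangle\,\ge\,\tfrac34\|w'\|^2-2M\|w'\|\|w''\|+(\Lambda-M)\|w''\|^2\,\ge\,\tfrac12\|w\|^2.
\]
By the min-max principle, the second eigenvalue of $H$ is at least $1/2$. Since $\lambda_0<0$ is an eigenvalue, we get (b), and the ground state $1+y$ is the vector (\ref{eq:eig}). From $H1=-g\,a_*b_0$ we obtain $\frac12\|y\|^2\le\langle y,(H-\lambda_0)y\rangle\le g\|y\|$. Thus $\|y\|\le2g$, and (c) holds.

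Let $\psi=\psi_1+w$ be a decomposable unit vector, with $w\perp1$. The three-term Pl\"ucker relation writes $\psi_1\psi_{a_*b_0}$ as a signed sum of two products, in four distinct coordinates of level one. So $|\psi_1\psi_{a_*b_0}|\le\frac12\|w\|^2$, and $\langle\psi,H\psi\rangle\ge(\frac12-g)\|w\|^2$. This proves (d).
\end{proof}

\section{Universality}\label{sec4}

We now find all roots of the CC equations for (\ref{eq:H}). For each eigenvalue $\lambda$ of $R$, set $\rho_e(\lambda)=\omega_e(\lambda)/\omega_e(\lambda_0)$. Let $X_\lambda$ be the scheme defined by
\begin{equation}\label{eq:Xl}
u_l\,=\,\rho_{e_l}(\lambda)\,f_l(u)\qquad\text{for } l\in[m].
\end{equation}
In particular, $X_{\lambda_0}$ is given by the original system $u=f(u)$.

\begin{proposition}\label{prop:red}
The scheme ${\rm CC}_{[k]}(H)$ is a disjoint union of schemes $Y_\lambda$, one for each eigenvalue $\lambda$ of $R$, on which the energy equals $\lambda$. The formula $u_l=\psi_{b_l}/q_0$ defines a morphism $Y_\lambda\to X_\lambda$ that has a section over $\RR$. For $\lambda=\lambda_0$ it is an isomorphism over $\KK$.
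\end{proposition}

\begin{proof}
We solve the equations with values in an arbitrary commutative $\CC$-algebra, so that the argument applies to the schemes. The unknowns are $\lambda$ and the $\psi_\mu$ of levels $1,\dots,k$.

\smallskip\noindent\emph{Step 1: the energy.}
The equations at $1$, $a_*b_0$ and chain $0$ say $(R-\lambda)v=0$, where $v$ has first entry $1$. Equivalently, $\det(R-\lambda)=0$ and $v$ is the vector (\ref{eq:eig}). The eigenvalues of $R$ are simple, so the scheme splits as claimed. From now on $\lambda=O(1)$ is one of them.

On the span of any set of bad determinants, the compression of $H-\lambda$ is $\Lambda\Pi+O(M)$, with $\Pi\ge1$. We shall use this as follows:
\begin{equation}\label{eq:inv}
\text{such a compression stays invertible if we add a complex matrix of norm }O(M).
\end{equation}

\smallskip\noindent\emph{Step 2: a grading on the sectors.}
In a given sector, let $h$ be the number of empty sites beyond $k$. Let $h_-$ and $h_+$ be the numbers of empty sites and of doubly occupied sites among $2,\dots,k$. Counting holes, we see that all levels in the sector are at most $k+1+h-h_+$.

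We \emph{discard} the sector if $h_+>h$ or if site $1$ is empty. In the first case it has no level above $k$. In the second case $H$ is diagonal on it. Either way its equations are linear and homogeneous, and its unknowns vanish by (\ref{eq:inv}).

The following linear function of the charge is additive under multiplication:
\[
D\,=\,\chi_1-\sum_{t=2}^k\chi_t-2\sum_{t>k}\chi_t\,=\,\chi_1+h_-+h+(h-h_+).
\]
On a sector that is not discarded, the four summands on the right are nonnegative. Hence $D\ge0$, with equality only for the neutral sector. By (F1), the neutral equations therefore involve only neutral unknowns.

\smallskip\noindent\emph{Step 3: the nonlinear terms.}
The neutral determinants of level above $k$ are the $ab_jz$, where $a$ is a virtual orbital on site $1$. We claim that
\begin{equation}\label{eq:closure}
\psi_{ab_jz}=\psi_{az}\,\psi_{b_j},\qquad\text{and}\qquad\psi_{az}=0\ \text{ if $az$ is bad}.
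\end{equation}
For $S\subseteq\{2,\dots,k\}$ write $z_S=\prod_{s\in S}z_s$. Each $a_*z_S$ is a bad determinant and an eigenvector of $H$, so its coordinate vanishes. For $S\ne\emptyset$ consider the set of bad determinants
\[
\mathcal B_S\,=\,\{z_S,\ a_*b_0z_S\}\,\cup\,\{\,b_jz_S,\ \ a_{j,s}z_2\cdots z_s\,z_S\ :\ 0\le j\le m,\ 1\le s<\min S\,\}.
\]
Its span is invariant under $H$, because the clock cannot advance to time $\min S$. If $z_S\ne z$, then all its levels are at most $k$, and its coordinates vanish by (\ref{eq:inv}).

If $z_S=z$, then the only member of level $k+1$ is $a_*b_0z$. By what we have just shown, a single term of (F1) survives, so $\psi_{a_*b_0z}=\psi_{a_*b_0}\psi_z=-(\lambda/g)\psi_z$. This coordinate enters the equations with the coefficients $-g$ and $-\eta$. The equations on $\mathcal B_S$ are thus linear and homogeneous, and (\ref{eq:inv}) applies again since $1/g\le M$.

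Now take a factorization of $ab_jz$ into neutral determinants. A factor without $a$ is $b_j$ or lies in some $\mathcal B_S$. So (F2) gives the first part of (\ref{eq:closure}). A bad $az$ is $a_*z$ or lies in some $\mathcal B_S$, which gives the second part.

\smallskip\noindent\emph{Step 4: the neutral equations.}
Write $q_j=\psi_{b_j}$ and $p_j=\psi_{a_{j,k}z}$. By (\ref{eq:closure}), the equations on chain $l\ge1$ say that its coordinate vector is $\sum_{i,j}C^l_{ij}p_iq_j$ times column $L$ of $G$. Since $G_{0L}\ne0$, this vector is determined by $q_l$. In particular $p_l=(G_{kL}/G_{0L})q_l$. One equation remains, namely
\[
q_l\,=\,G_{0L}\sum_{i,j}C^l_{ij}\,p_iq_j.
\]
After division by $q_0$, this is (\ref{eq:Xl}).

The bad neutral unknowns satisfy a linear system whose matrix is invertible by (\ref{eq:inv}). By (\ref{eq:closure}), its right side is $\eta p_iq_j$ at $a_{i,k-1}b_jz_2\cdots z_{k-1}$, and zero elsewhere. For fixed $i,j$, the determinants
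\begin{equation}\label{eq:junk}
a_{i,s}\,b_j\,z_2\cdots z_s\qquad(1\le s<k)
\end{equation}
form a block of that matrix. Their coordinates are therefore $p_iq_j$ times real constants of modulus at most $1$, and all other bad neutral unknowns vanish.

Conversely, start from a solution of (\ref{eq:Xl}). Define the neutral unknowns by the formulas above, and set all charged unknowns to zero. Then (\ref{eq:closure}) holds, and so do the neutral equations. The charged equations hold by (F1). This is the section.

\smallskip\noindent\emph{Step 5: the charged equations.}
Let $\lambda=\lambda_0$. It remains to show that all charged unknowns must vanish. We use induction on $D$ among the sectors that were not discarded. Fix a charged one. If a term in (F1) has two charged factors, then some factor is discarded or is charged with smaller $D$. Such terms vanish. So the equations of our sector are linear and homogeneous in its own unknowns. Their matrix is
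\begin{equation}\label{eq:lin}
(H-\lambda)_{\le k}\,+\,B\,\Phi.
\end{equation}
The first summand is the compression to levels at most $k$. The matrix $\Phi$ expresses the higher coordinates by (F1), and $B$ is the block of $H_0$ that maps them back to levels at most $k$. The entries of $\Phi$ are polynomials in the neutral unknowns. These may be unbounded on $X_{\lambda_0}$, so (\ref{eq:inv}) does not yet apply.

Since the sector is charged, some site $t$ is empty. We give weights to the orbitals. For $l\ge1$, the orbitals $b_l$ and $a_{l,s}$ with $s\le k+t$ get weight $1$, and the orbitals $a_{l,s}$ with $s>k+t$ get weight $e_l$. All other orbitals get weight $0$. The weight of a determinant is the sum over its particles. The last sum in (\ref{eq:V}) preserves weight, by the definition of $C^l_{ij}$. So does every other term, except for the test of site $t$, and that test vanishes on our sector.

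Weights are additive and nonnegative. Hence (\ref{eq:lin}) is block triangular with respect to weight, and its diagonal blocks involve only neutral unknowns of weight $0$. By Step 4, the nonzero ones are found among (\ref{eq:eig}), chain $1$, and (\ref{eq:junk}) for $i=j=0$. As $u_1=1$, these are $O(1)$ real constants, each of size $O(1)$. So the block diagonal part of $\Phi$ has $O(1)$ bounded entries in each row and column, and its norm is $O(1)$. By (\ref{eq:inv}), the diagonal blocks of (\ref{eq:lin}) are invertible. Hence the unknowns of the sector vanish.

The morphism $Y_{\lambda_0}\to X_{\lambda_0}$ is defined over $\KK$ and is an isomorphism over $\CC$. It is therefore an isomorphism over $\KK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $X$ in normal form. We add linear equations that make $X_\lambda$ empty for $\lambda>0$. Write $\rho=\rho_0=\rho_1$. By Lemma \ref{lem:R}, we have $1/\rho(\lambda)=O(g^2)$ at the $k+2$ positive eigenvalues of $R$. We take $g$ so small that these numbers have modulus below $1/2$. The monic polynomial with these $k+2$ roots has rational coefficients, because $R$ and $\lambda_0$ are rational. Let $A$ be its companion matrix, and let $\mathbf e$ be a standard basis vector that is cyclic for $A$. We adjoin a vector $w$ of $k+2$ unknowns, with the equations $w=u_1\mathbf e+Aw$. Let $H$ be the Hamiltonian (\ref{eq:H}) of the enlarged system.

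On $X_\lambda$ we have $u_1=\rho(\lambda)$, so the new equations read
\[
\bigl({\rm Id}-\rho(\lambda)A\bigr)w\,=\,\rho(\lambda)^2\,\mathbf e.
\]
For $\lambda=\lambda_0$ they determine $w$, and hence $X_{\lambda_0}\simeq X$. For $\lambda>0$, a left eigenvector of $A$ annihilates the left side. It does not annihilate the cyclic vector $\mathbf e$, so $X_\lambda$ is empty. Now Proposition \ref{prop:red} gives (a), and Proposition \ref{prop:spec} gives the rest.

The data $g,\delta,A$ do not depend on $X$. We have $n=O(m)$, and a bound $M$ is obtained by summing the norms of the terms of $H_0$. So the construction takes polynomial time.
\end{proof}

\begin{corollary}
Fix $2\le k<d$. The schemes ${\rm CC}_{[k]}(H)$ of rational two-body Hamiltonians satisfying (b), (c), (d) include the empty scheme, the spectrum of every number field, and every affine scheme of finite type over $\QQ$, up to a product with an affine space.
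\end{corollary}

\begin{proof}
The first two are given by one polynomial in one unknown. Any system becomes square if we add unused unknowns or equations $0=0$.
\end{proof}

\section{Molecules}\label{sec5}

Fix nuclei with charges $Z_j$ at points $\mathbf R_j\in\RR^3$. The Schr\"odinger operator for $d$ electrons is
\[
\sum_{i=1}^dh_i+\sum_{i<i'}\frac1{|\mathbf r_i-\mathbf r_{i'}|},\qquad\text{where}\quad h=-\tfrac12\Delta-\sum_j\frac{Z_j}{|\mathbf r-\mathbf R_j|}.
\]
A choice of $n$ orthonormal spin-orbitals turns it into a matrix on $\wedge_d\CC^n$, as in \cite[Section 4]{FSS}. The idea of encoding a Hamiltonian in the choice of orbitals is due to O'Gorman, Irani, Whitfield and Fefferman \cite{OIWF}, who approximate Hubbard models in this way. We need an exact statement for all two-body operators.

\begin{theorem}\label{thm:mol}
Fix the nuclei and $d\ge2$. For every two-body Hamiltonian $H$ there are orthonormal spin-orbitals, which are smooth, complex-valued and compactly supported, in which the Schr\"odinger operator has the matrix $\alpha H+\beta\,{\rm Id}$ with $\alpha>0$ and $\beta\in\RR$.
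\end{theorem}

\begin{proof}
All orbitals will have spin up. Since $d\ge2$, the operator $H$ is the sum, over all pairs of electrons, of a single Hermitian operator $W_H$ on $\wedge_2\CC^n$.

Take smooth functions $\phi_i$ of norm one, supported in disjoint balls of radius $1/5$, with $|\phi_i|$ radial about the center $\mathbf x_i$. Take vectors $v_i\in\CC^n$ with $\sum_iv_iv_i^*={\rm Id}$. Then the orbitals $\xi_p=\sum_i\overline{v_{i,p}}\,\phi_i$ are orthonormal. The matrix of $h$ is $\sum_i\langle\phi_i,h\phi_i\rangle\,v_iv_i^*$. Multiplying a real $\phi_i$ by a plane wave raises $\langle\phi_i,h\phi_i\rangle$ by any desired amount. So we can make this matrix a multiple of the identity, wherever the centers are.

The two-electron functions $\phi_i\wedge\phi_j$ with $i<j$ have disjoint supports. By Newton's theorem on radial charges, the Coulomb repulsion has the following matrix on $\wedge_2\CC^n$:
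\[
W\,=\,\sum_{i<j}\frac{(v_i\wedge v_j)(v_i\wedge v_j)^*}{|\mathbf x_i-\mathbf x_j|}.
\]
It suffices to make $W-\alpha W_H$ a multiple of the identity.

By polarization, a Hermitian form that vanishes on all decomposable bivectors is zero. So there are unitary bases of $\CC^n$, say $r$ of them, whose pairs $\{v,v'\}$ give matrices $(v\wedge v')(v\wedge v')^*$ that span the Hermitian operators on $\wedge_2\CC^n$. Rescale all basis vectors by $(r(n-1))^{-1/2}$. For each pair in each basis, put both of its vectors in the list $(v_i)$. Then $\sum_iv_iv_i^*={\rm Id}$. The matrices $Q_s$ of these pairs still span, and $\sum_sQ_s$ is a multiple of the identity.

Place the two centers of pair $s$ at $(sT,0,0)$ and $(sT,1/w_s,0)$, where $w_s\in[1/2,2]$. Then $W=\sum_sw_sQ_s+E_T(w)$, where $E_T$ is continuous and tends to zero uniformly as $T\to\infty$. Let $\mathcal L$ be a linear right inverse of $w\mapsto\sum_sw_sQ_s$. For small $\alpha$ and large $T$, the map
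\[
w\ \mapsto\ (1,\dots,1)+\mathcal L\bigl(\alpha W_H-E_T(w)\bigr)
\]
sends the cube of all $w$ into itself. At a Brouwer fixed point, $W=\sum_sQ_s+\alpha W_H$.
\end{proof}

Scaling and shifting $H$ changes neither its CC scheme, nor its ground state, nor its Hartree--Fock state. We conclude:

\begin{corollary}
For any molecule with $d>k\ge2$ electrons, every real square scheme is its CC scheme at level $k$ in some basis. This applies to CCSD for the lithium atom, and to CCSD and CCSDT for lithium hydride.
\end{corollary}

These bases are built for the purpose. They are not meant to approximate the true ground state of the molecule.

\section{Small Roots}\label{sec6}

In practice one looks for a root near $x=0$, and one raises $k$ if the result is unsatisfactory. Our next theorem shows that this can fail at every level at once. The failure is stable under perturbation, so it also occurs for generic Hamiltonians.

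\begin{theorem}\label{thm:all}
Let $d\ge3$ and $\varepsilon,r>0$. There is a real symmetric two-body Hamiltonian $H$ that satisfies (b) and (d), has ground state $1+y$ with $\|y\|\le\varepsilon$, and has the following property. For all $H'$ near $H$ and all $k=2,\dots,d-1$, the scheme ${\rm CC}_{[k]}(H')$ has no complex root with $\|x\|\le r$.
\end{theorem}

\begin{proof}
We modify the construction of Section \ref{sec3} for the level $d-1$, taking $\delta=2$. Keep chain $0$. Let the other chains have labels $l=2,\dots,d-1$, and let chain $l$ end at $a_{l,l}z_2\cdots z_l$. Replace the last line of (\ref{eq:V}) by
\[
\sum_lC_l\,\mv{a_{l,l}}{a_{0,l}}\bigl(\mv{o_0}{b_0}+\mv{o_0}{b_l}\bigr).
\]
The proof of Proposition \ref{prop:spec} is unchanged. For each $k$, consider the matrices $R$ and $J'$ of level $k$. The matrix $R$ has one negative eigenvalue $\lambda^{(k)}$, and the entries $q_0,p_0$ of its eigenvector (\ref{eq:eig}) are positive. We define $C_k$ by $C_k\,p_0\,((J'-\lambda^{(k)})^{-1})_{0k}=1$. We take $g$ so small that $\lambda=-g\psi_{a_*b_0}$ has modulus at most $1/2$ whenever $\|x\|\le r$.

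Suppose that, for some $k$, there are roots with $\|x\|\le r$ for arbitrarily large $\Lambda$. Pass to a limit of these roots. All bad unknowns vanish in the limit, and the equations at good determinants still hold, since they do not involve $\Lambda$. Each clock orbital lies in only one good determinant. By (F1), the coordinate of level $k+1$ in chain $0$, if there is one, is therefore zero. Hence $\lambda$ is an eigenvalue of $R$, so $\lambda=\lambda^{(k)}$. In the same way, the coordinate at $a_{0,k}b_jz_2\cdots z_k$ is $p_0q_j$. The equations on chain $k$ now give $q_k=q_0+q_k$, which is absurd.

So we can fix a large $\Lambda$. By compactness, the matrices that have a root with $\|x\|\le r$ at some level form a closed set, and $H$ is not in it.
\end{proof}

A gap and a small $\|y\|$ thus do not suffice for a root to exist. One must compare $\|y\|$ with the width of the spectrum. The next result is a local existence theorem of the kind proved in \cite{HMW,RS,Sch}. We give a version that can be matched against our examples.

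\begin{theorem}\label{thm:exist}
There is a constant $c>0$, depending only on $d$, such that the following holds for all $n$ and $\sigma$. Let $H$ be real symmetric with eigenvalues $\lambda_0<\lambda_1\le\dots\le\lambda_{\max}$ and ground state $1+y$, where $y\perp1$. Set $\kappa=(\lambda_{\max}-\lambda_0)/(\lambda_1-\lambda_0)$. If
\[
\|y\|\le c\,\kappa^{-1/2}\qquad\text{and}\qquad\|y-Py\|\le c\,\kappa^{-1},
\]
then ${\rm CC}_\sigma(H)$ has a real nonsingular root with $\|P\psi-Py\|\le2c\,\kappa^{-1/2}$.
\end{theorem}

\begin{proof}
Normalize so that $\lambda_0=0$ and $\lambda_1=1$. As $\|y\|\le1$, the operator $A=PHP$ is at least $1/2$ on the image of $P$. Since $\|A^{-1/2}PH^{1/2}\|\le1$, we have $\|A^{-1}PH\|\le\sqrt{2\kappa}$.

Write $P\psi=Py+w$. Then $\psi-(1+y)=w+r(w)$, where $r(w)=F(Py+w)-(y-Py)$. Using $H1=-Hy$, we find that the CC equations are
\[
\lambda=-\langle Hy,\,w+r(w)\rangle\qquad\text{and}\qquad w=-A^{-1}PH\,r(w)+\lambda A^{-1}(Py+w).
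\]
On the real ball $\|w\|\le2c\kappa^{-1/2}$, property (F3) gives $\|r\|\le(c+O(c^2))/\kappa$ and $\|Dr\|=O(c\kappa^{-1/2})$. Since $\|Hy\|\le c\sqrt\kappa$, the first equation gives $\lambda=O(c^2)$ and $\|D\lambda\|=O(c\sqrt\kappa)$. So the right side of the second equation has norm at most $(\sqrt2\,c+O(c^2))\kappa^{-1/2}$ and derivative $O(c)$. For small $c$ it is a contraction of the ball, and its fixed point is a nonsingular root.
\end{proof}

\begin{corollary}\label{cor:sharp}
For $\sigma=[k]$ with $2\le k<d$, the bound on $\|y\|$ is optimal up to the constant. Every real square scheme $X$, including the empty one, is the CC scheme of two-body Hamiltonians with arbitrarily large $\kappa$, with $y=Py$, and with $\|y\|\le c'\kappa^{-1/2}$. Here $c'$ depends only on $X$ and $d$.
\end{corollary}

\begin{proof}
Let $g\to0$ in the proof of Theorem \ref{thm:main}. The companion matrix stays bounded, and so does $gC^l_{ij}$, by Lemma \ref{lem:R}. We can therefore take $M$ of order $g^{-1}$ and $\Lambda$ of order $g^{-2}$. Since $\|\Pi\|=O(1)$ and the gap is of order $1$, the ratio $\kappa$ is of order $g^{-2}$. Finally, $\|y\|\le2g$.
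\end{proof}

\section{Complexity}\label{sec7}

We fix $2\le k<d$ and let the number of orbitals grow. The matrix $H$ then has polynomial size, so its eigenvalues can be approximated in polynomial time. The truncated problem is much harder. The smallest case below is CCSD for three electrons.

\begin{theorem}\label{thm:hard}
Consider ${\rm CC}_{[k]}(H)$ for rational symmetric two-body Hamiltonians $H$.
\begin{enumerate}
\item Deciding whether there is a real root is complete for the existential theory of the reals. Deciding whether there is a complex root is polynomial-time equivalent to the same question for arbitrary quadratic systems over $\QQ$.
\item Counting the roots is $\#{\rm P}$-hard, even if they are all real and nonsingular. Unless ${\rm NP}={\rm RP}$, no polynomial-time algorithm computes the root in all cases where it is unique, rational and nonsingular.
\item It is NP-hard to approximate the lowest energy of a real root within $1/4$, even if real roots are known to exist.
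\item For some constant $c$, and for $H$ with entries at most $n^c$ in modulus, it is NP-hard to distinguish the following cases. Either there is a real nonsingular root with all $|x_\mu|\le1$, or every complex $(\lambda,x)$ with all $|x_\mu|\le1$ violates an equation in (\ref{eq:CC}) by at least $n^{-c}$.
\end{enumerate}
All hardness statements hold for Hamiltonians that satisfy (b), (c), (d), with any fixed $\varepsilon$.
\end{theorem}

\begin{proof}
1. The CC equations have polynomial size, and Lemma \ref{lem:normal} makes them quadratic. Conversely, any quadratic system can be padded to a square one and then realized by Theorem \ref{thm:main}. Real solvability of quadratic systems is complete for the existential theory of the reals; see \cite{SS}.

2. Take a 3-SAT formula in variables $v_i$. For each clause $j$, let $\ell_j(v)$ be the sum of its literals, each written as $v_i$ or $1-v_i$. Consider the square system
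\begin{equation}\label{eq:sat}
v_i^2=v_i\ \text{ for all }i,\qquad w_j\,\ell_j(v)=1\ \text{ for all }j.
\end{equation}
Its roots are rational and nonsingular, and they correspond bijectively to the satisfying assignments. Apply Theorem \ref{thm:main}. The assignment is read off from the coordinates $\psi_{b_l}$. Counting satisfying assignments is $\#$P-hard \cite{Val}, and finding a unique one in polynomial time implies ${\rm NP}={\rm RP}$ \cite{VV}.

3. Put (\ref{eq:sat}) in normal form, and omit the equations with the companion matrix. Let $\theta=\sum_i\theta_it^i$ be the rational polynomial of degree $k+2$ with $\theta(1)=1$ whose roots are the numbers $\rho(\lambda)$ for $\lambda>0$. Adjoin the equations $s_i=s_{i-1}$ for $i\in[k+2]$, where $s_0=u_1$, and the equation $u'=\sum_i\theta_is_i$. Use $u'$ in place of $u_1$ in the linear forms that come from (\ref{eq:sat}). On $X_\lambda$ we have $u'=\rho(\lambda)^2\theta(\rho(\lambda))$. So $X_{\lambda_0}$ is the scheme (\ref{eq:sat}). For $\lambda>0$ we have $u'=0$, and setting the remaining unknowns to zero gives a real point. By Proposition \ref{prop:red}, real roots always exist. Their lowest energy is negative if the formula is satisfiable, and at least $3/4$ otherwise.

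4. We use the Hamiltonian of part 2, with $g$ a small constant. Here $M$ is polynomial in $n$, and we let $\Lambda$ be a large power of $n$. The roots of the normal form have coordinates $O(1)$. So a satisfying assignment gives a root with all $x_\mu=O(g)$.

Conversely, suppose that all $|x_\mu|\le1$ and that all equations hold up to an error $1/\Lambda$. Then all $\psi_\mu$ are $O(1)$, and the equation at the reference gives $|\lambda|\le1/4$. Call a quantity \emph{negligible} if it is at most $n^{c_1}/\Lambda$, for a constant $c_1$ independent of $\Lambda$. The equations at bad determinants show that all bad unknowns are negligible. Hence so is $\psi_{a_{i,k}b_jz}-p_iq_j$, by (F1) and (F2). The symmetric matrix $R$ has no eigenvalue below $3/4$ except $\lambda_0$. So $\lambda$ and the coordinates in Step 1 differ negligibly from $\lambda_0$ and its eigenvector.

The computation in Step 4 now yields a vector $u$, with entries $O(1/g)$, for which $u-f(u)$ is negligible. Thus (\ref{eq:sat}) holds up to a negligible error, with bounded $w_j$. Each $v_i$ is then close to $0$ or $1$, and no $\ell_j(v)$ is close to $0$. Rounding gives a satisfying assignment. We choose $c$ so that $n^c$ exceeds $\Lambda$ and the entries of $H$.
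\end{proof}

In summary, symmetry, two-body structure, a spectral gap and an excellent reference place no restriction on the roots of the CC equations. Any guarantee of existence or of efficient solution needs a further hypothesis, such as the one in Theorem \ref{thm:exist}. Our results concern the worst case, and our Hamiltonians contain a strong repulsion. They do not describe typical molecules in standard bases. We leave three questions open. Does Theorem \ref{thm:main} hold for CCD, which we treated only for arbitrary symmetric matrices? Does it hold for real orbitals and the spin-adapted equations of \cite{FS}? Is there an open set of two-body Hamiltonians with no real CCSD root of any size?

\begin{thebibliography}{99}\small

\bibitem{BFKLN} S. Bergan, H. Fredheim, S. Kvaal, N. Larsen and S. Neshveyev: \emph{Mathematical coupled cluster theory: abstract formulation of coupled cluster methods in a bivariational setting}, arXiv:2612.32179.

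\bibitem{BSS} V. Borovik, B. Sturmfels and S. Sverrisd\'ottir: \emph{Coupled cluster degree of the Grassmannian}, J. Symbolic Comput. {\bf 128} (2025) 102396.

\bibitem{CL} M. Csirik and A. Laestadius: \emph{Coupled-cluster theory revisited, Part II}, ESAIM Math. Model. Numer. Anal. {\bf 57} (2023) 545--583.

\bibitem{Dat} R. Datta: \emph{Universality of Nash equilibria}, Math. Oper. Res. {\bf 28} (2003) 424--432.

\bibitem{FGNP} F. Faulstich, V. Galgano, E. Neuhaus and I. Portakal: \emph{On the coupled cluster doubles truncation variety of four electrons}, arXiv:2602.16580.

\bibitem{FO} F. Faulstich and M. Oster: \emph{Coupled cluster theory: toward an algebraic geometry formulation}, SIAM J. Appl. Algebra Geom. {\bf 8} (2024) 138--188.

\bibitem{FSS} F. Faulstich, B. Sturmfels and S. Sverrisd\'ottir: \emph{Algebraic varieties in quantum chemistry}, Found. Comput. Math. {\bf 25} (2025) 1167--1198.

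\bibitem{FS} F. Faulstich and S. Sverrisd\'ottir: \emph{Algebraic geometry for spin-adapted coupled cluster theory}, arXiv:2601.16646.

\bibitem{Fey} R. Feynman: \emph{Quantum mechanical computers}, Found. Phys. {\bf 16} (1986) 507--531.

\bibitem{HMW} M. Hassan, Y. Maday and Y. Wang: \emph{Analysis of the single reference coupled cluster method for electronic structure calculations}, Numer. Math. {\bf 155} (2023) 121--173; sequel on the discrete equations, arXiv:2311.00637.

\bibitem{KKR} J. Kempe, A. Kitaev and O. Regev: \emph{The complexity of the local Hamiltonian problem}, SIAM J. Comput. {\bf 35} (2006) 1070--1097.

\bibitem{KJ} K. Kowalski and K. Jankowski: \emph{Towards complete solutions to systems of nonlinear equations of many-electron theories}, Phys. Rev. Lett. {\bf 81} (1998) 1195.

\bibitem{Mne} N. Mn\"ev: \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. {\bf 1346}, Springer, 1988, 527--543.

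\bibitem{MLF} C. Mudiyanselage, K. Li and F. Faulstich: \emph{A robust and efficient solver for coupled cluster equations}, arXiv:2608.06669.

\bibitem{OIWF} B. O'Gorman, S. Irani, J. Whitfield and B. Fefferman: \emph{Electronic structure in a fixed basis is QMA-complete}, arXiv:2103.08215.

\bibitem{PZPC} P. Piecuch, S. Zarrabian, J. Paldus and J. \v{C}\'i\v{z}ek: \emph{Coupled-cluster approaches with an approximate account of triexcitations and the optimized-inner-projection technique II}, Phys. Rev. B {\bf 42} (1990) 3351.

\bibitem{RS} T. Rohwedder and R. Schneider: \emph{Error estimates for the coupled cluster method}, ESAIM Math. Model. Numer. Anal. {\bf 47} (2013) 1553--1582.

\bibitem{SS} M. Schaefer and D. \v{S}tefankovi\v{c}: \emph{Fixed points, Nash equilibria, and the existential theory of the reals}, Theory Comput. Syst. {\bf 60} (2017) 172--193.

\bibitem{Sch} R. Schneider: \emph{Analysis of the projected coupled cluster method in electronic structure calculation}, Numer. Math. {\bf 113} (2009) 433--471.

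\bibitem{SV} N. Schuch and F. Verstraete: \emph{Computational complexity of interacting electrons and fundamental limitations of density functional theory}, arXiv:0712.0483.

\bibitem{Sve} S. Sverrisd\'ottir: \emph{Algebraic varieties in second quantization}, SIAM J. Appl. Algebra Geom. {\bf 10} (2026) 490--517.

\bibitem{Vak} R. Vakil: \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. {\bf 164} (2006) 569--590.

\bibitem{Val} L. Valiant: \emph{The complexity of enumeration and reliability problems}, SIAM J. Comput. {\bf 8} (1979) 410--421.

\bibitem{VV} L. Valiant and V. Vazirani: \emph{NP is as easy as detecting unique solutions}, Theoret. Comput. Sci. {\bf 47} (1986) 85--93.

\bibitem{ZM} T. \v{Z}ivkovi\'c and H. Monkhorst: \emph{Analytic connection between configuration-interaction and coupled-cluster solutions}, J. Math. Phys. {\bf 19} (1978) 1007--1022.

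\end{thebibliography}
\end{document}
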